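\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\K}{\Bbbk}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\MN}{\mathcal N}
\newcommand{\MC}{\mathcal C}
\newcommand{\MH}{\mathcal H}
\newcommand{\hilb}[1]{S_0^{[#1]}}
\newcommand{\fhilb}[1]{S_0^{[\![#1]\!]}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Irreducibility of nested punctual Hilbert schemes by collision of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
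\maketitle

\section*{Abstract}
Bulois and Evain determined which nested punctual Hilbert schemes $\hilb{k,n}$ of the plane are irreducible, and did the same for the nilpotent commuting varieties of the maximal parabolic subalgebras of $M_n(\K)$. We give a short proof of their theorem in every characteristic. It does not assume the irreducibility of the punctual Hilbert scheme or of the variety of commuting nilpotent matrices, and proves both along the way. The same argument gives, for every parabolic subalgebra of $M_n(\K)$, the lower bound that Bulois and Evain expected for the dimension of the components.

\tableofcontents

\section{Introduction}
The ground field $\K$ is algebraically closed, and nothing is assumed about its characteristic.

The punctual Hilbert scheme $\hilb{n}$ parametrizes the subschemes $z_n$ of length $n$ of the plane $S=\mathbb A^2$ that are supported at the origin. Its nested versions $\hilb{k,n}$ and $\fhilb{k,n}$, where $0\leqslant k\leqslant n$, parametrize the pairs $z_k\subset z_n$ and the chains $z_k\subset z_{k+1}\subset\dots\subset z_n$ of such subschemes.

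Multiplication by the two coordinates on $\mathcal O_{z_n}$ gives two commuting nilpotent matrices, and a chain of subschemes gives a flag which they preserve. One is thus led to the variety $\MN(\pp)$ of pairs of commuting nilpotent elements of a parabolic subalgebra $\pp$ of $M_n=M_n(\K)$. Let $V_i$ be the span of the first $i$ vectors of the standard basis $e_1,\dots,e_n$ of $V=\K^n$. We write $\pp_{k,n}$ for the algebra of matrices preserving $V_k$, and $\qq_{k,n}$ for the algebra of those preserving $V_1,\dots,V_k$.

Our purpose is to give a simple proof of the following classification, due to Bulois and Evain \cite[Theorem 5.11 and Corollary 5.12]{BE}.

\begin{announce}{Theorem \ref{main}}
Both $\hilb{k,n}$ and $\MN(\pp_{k,n})$ are irreducible for $k\in\{0,1,n-1,n\}$, and both are reducible for all other $k$.
\end{announce}

\begin{announce}{Corollary \ref{mainq}}
Both $\fhilb{n-k,n}$ and $\MN(\qq_{k,n})$ are irreducible when $k\leqslant 1$ or $n\leqslant 3$, and both are reducible otherwise.
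\end{announce}

The hard part is the irreducibility of $\MN(\pp_{1,n})$. The proof in \cite{BE} starts from the irreducibility of $\hilb n$ and of $\MN(M_n)$, established in \cite{Br,Bar,Bas} under restrictions on the characteristic and by Premet \cite{Pr} in general. It deduces that every component has dimension at least $\dim\pp_{1,n}-2$. This is one less than the true value. After a study of nilpotent orbits and their centralizers, there remain candidate components on which the first matrix has two Jordan blocks, and two further arguments exclude them. We prove the sharp bound directly, so that these candidates never appear.

\begin{announce}{Theorem \ref{bound}}
For every parabolic subalgebra $\pp\subset M_n$, all components of $\MN(\pp)$ have dimension at least $\dim\pp-1$. All components of the corresponding nested punctual Hilbert scheme have dimension at least $n-1$.
\end{announce}

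This bound is expected at the end of \cite[Section 6]{BE}, where it is proved for $\qq_{k,n}$. The idea of our proof is as follows. Commuting pairs in $\pp$ depend on at least $\dim\pp+n$ parameters. Near an indecomposable pair, joint eigenvalues must collide in codimension one: otherwise a spectral projector would extend to that pair and decompose it. So at most $n-1$ conditions bring all the joint eigenvalues together, and two more move them to the origin.

Given the bound, the irreducibility follows from the Jordan normal form. The reducible cases are detected by one polynomial identity. In the last section, which is not needed for the classification, we recover the description of the first reducible case \cite[Theorem 7.3 and Corollary 7.5]{BE}.

\begin{announce}{Theorem \ref{two}}
For $n\geqslant2$, each of $\MN(\qq_{2,n})$, $\MN(\pp_{2,n})$, $\fhilb{n-2,n}$, $\hilb{n-2,n}$ and $\hilb{2,n}$ has $\lfloor n/2\rfloor$ components, and all of these attain the bound of Theorem \ref{bound}.
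\end{announce}

Several ingredients come from earlier work. Bounding the dimension of a punctual Hilbert scheme by viewing it as a ramification locus is an established idea: see \cite{Gra,Ga}, and \cite[\S1]{Bar0}, where Brian\c con's theorem is deduced from a theorem of Gaffney and Lazarsfeld \cite{GL} and a cell decomposition. The closest statement to our Lemma \ref{collision} is the purity result of Jelisiejew and Keneshlou for finite flat morphisms \cite[Proposition 2.6]{JK}, whose proof uses connectedness in codimension one. Our lemma is its counterpart for pairs of matrices which need not have a cyclic vector. Lemma \ref{comm} and Proposition \ref{bundle} are known, and we include their short proofs. Counting dimensions orbit by orbit, as in Section \ref{secirr}, is common to \cite{Bar,Pr,BE}.

For the scheme $\hilb{n-1,n}$ alone, Chaput and Evain \cite{CE} proved irreducibility with Bia\l ynicki-Birula cells and Gr\"obner bases. In characteristic zero, the bound $n-1$ for $\hilb n$ and $\hilb{n-1,n}$ also follows from the local equations of Haiman \cite{Ha} and Can \cite{Ca}, together with the smoothness of the ambient Hilbert schemes.

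About Hilbert schemes we use only their definition. From algebraic geometry we need basic dimension theory, the finiteness of normalization in a finite field extension, and the fact that regular functions on a normal variety extend across closed subsets of codimension at least two.

\section{Reducible commuting varieties}

In this section we fix the notation and treat the reducible cases.

All schemes are given their reduced structure, and a component is an irreducible component. Fix $n\geqslant1$ and a set $\Sigma\subset\{0,\dots,n\}$ containing $0$ and $n$. Let $\pp$ be the algebra of matrices preserving $V_i$ for all $i\in\Sigma$. Every parabolic subalgebra of $M_n$ is conjugate to one of this form. The group $P$ of invertible elements of $\pp$ is connected and acts by conjugation.

A pair $(X,Y)\in\MN(\pp)$ is \emph{cyclic} if $\K[X,Y]v=V$ for some vector $v$. For example $(J,0)$ is cyclic, where $J$ is the Jordan block given by $Je_1=0$ and $Je_i=e_{i-1}$ for $i>1$.

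\begin{prop}\label{red}
Suppose that $\Sigma$ contains an integer $k$ with $2\leqslant k\leqslant n-2$. Then at least two components of $\MN(\pp)$ contain cyclic pairs.
\end{prop}
\begin{proof}
Put $m=n-k$. Denote by $X_1,Y_1$ and $X_2,Y_2$ the maps induced by $X,Y$ on $V_k$ and on $V/V_k$. On the open set where $X^{n-1}\neq0$, the matrix $Y$ is a polynomial $cX+c'X^2+\cdots$ in $X$. Hence
\begin{equation}\label{identity}
Y_1^{k-1}\otimes X_2^{m-1}=X_1Y_1^{k-2}\otimes X_2^{m-2}Y_2
\end{equation}
on this set, both sides being equal to $c^{k-1}X_1^{k-1}\otimes X_2^{m-1}$.

Now let $X,Y$ be the multiplications by $x,y$ on $\K[x,y]/(x^m,xy,y^{k+1})$, in the ordered basis $y^k,\dots,y,x^{m-1},\dots,x,1$. They are strictly upper triangular and form a cyclic pair. The left side of \eqref{identity} is nonzero, while the right side vanishes because $X_1=0$.

So the open set where \eqref{identity} fails and the open set where $X^{n-1}\neq0$ are disjoint, and each contains a cyclic pair. No component can meet both.
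\end{proof}

\section{From commuting varieties to Hilbert schemes}

We now recall the dictionary between matrices and subschemes, see \cite{Na} and \cite[Section 3]{BE}.

Let $\MH(\pp)$ be the Hilbert scheme of increasing chains $(I_i)_{i\in\Sigma}$ of ideals of $\K[x,y]$, where $I_i$ has colength $n-i$ and contains $(x,y)^{n-i}$. Thus
\[
\MH(\pp_{k,n})=\hilb{n-k,n},\qquad \MH(\qq_{k,n})=\fhilb{n-k,n}.
\]
Let $\widetilde\MN\subset\MN(\pp)\times V$ be the open set of triples $(X,Y,v)$ with $\K[X,Y]v=V$.

\begin{prop}\label{bundle}
The variety $\widetilde\MN$ is a Zariski locally trivial principal $P$-bundle over $\MH(\pp)$. The components of $\MH(\pp)$ correspond bijectively to the components $Z$ of $\MN(\pp)$ which contain a cyclic pair. The one corresponding to $Z$ has dimension $\dim Z+n-\dim\pp$.
\end{prop}
\begin{proof}
The spaces $\K[x,y]/I_0$ form a vector bundle of rank $n$ on $\MH(\pp)$, filtered by the subbundles $I_i/I_0$ of rank $i$. The linear isomorphisms $\K[x,y]/I_0\to V$ which send each $I_i/I_0$ to $V_i$ therefore form a Zariski locally trivial principal $P$-bundle $F$.

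Such an isomorphism carries the multiplications by $x$ and $y$ and the element $1$ to a triple in $\widetilde\MN$. Conversely, a triple defines the ideals $I_i=\{f\mid f(X,Y)v\in V_i\}$ and the isomorphism $f\mapsto f(X,Y)v$. These constructions apply to families and are mutually inverse, so $F\cong\widetilde\MN$.

As $P$ is connected, the components of $F$ are the preimages of those of $\MH(\pp)$. The components of $\widetilde\MN$ are the nonempty sets $(Z\times V)\cap\widetilde\MN$, where $Z$ is a component of $\MN(\pp)$. The remaining assertions follow.
\end{proof}

\section{A lower bound for the dimension of the components}

This section proves Theorem \ref{bound} by means of three lemmas. We start from the variety $\MC(\pp)$ of all commuting pairs in $\pp$, nilpotent or not. The first lemma is \cite[Lemma 5.3]{GG}. The case $\pp=M_n$ goes back to \cite{MT,Ge}, and the argument we give for it is that of \cite{Gu}.

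\begin{lm}\label{comm}
Every component of $\MC(\pp)$ has dimension at least $\dim\pp+n$.
\end{lm}
\begin{proof}
Call a matrix regular if it has a cyclic vector. The pairs in $\MC(M_m)$ with $Y$ regular are the pairs $(f(Y),Y)$ with $\deg f<m$. They form an irreducible open set of dimension $m^2+m$. Any $X$ commutes with a regular matrix $R$, obtained by adding suitable scalars to its Jordan blocks. The line $(X,(1-t)Y+tR)$ then joins any commuting pair $(X,Y)$ to this open set. So $\MC(M_m)$ is irreducible of dimension $m^2+m$.

Write $\pp=\mathfrak l\oplus\mathfrak u$, with $\mathfrak l$ block diagonal and $\mathfrak u$ strictly block upper triangular. The pairs in $\pp$ whose diagonal blocks commute form an irreducible variety of dimension $\dim\mathfrak l+n+2\dim\mathfrak u$. In it, $\MC(\pp)$ is cut out by $\dim\mathfrak u$ equations.
\end{proof}

Call $(X,Y)\in\MC(\pp)$ \emph{indecomposable} if $0$ and $1$ are the only idempotents of $\pp$ which commute with $X$ and $Y$.

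\begin{lm}\label{collision}
Let $T$ be an irreducible affine variety, $(X,Y):T\to\MC(\pp)$ a morphism, and $t\in T$ a point with indecomposable image. Then $t$ lies on an irreducible closed subset of codimension at most $n-1$ in $T$, at every point of which each of $X$ and $Y$ has a single eigenvalue.
\end{lm}
\begin{proof}
Let $(x_1,y_1),\dots,(x_r,y_r)$ be the distinct joint eigenvalues of $(X,Y)$ over an algebraic closure of $\K(T)$, so that $r\leqslant n$. We obtain codimension at most $r-1$, by induction on $r$.

Let $L$ be the field generated over $\K(T)$ by the $x_i$ and $y_i$. The normalization of $T$ in $L$ is finite and surjective over $T$, and a finite map sends closed sets to closed sets of the same dimension. After lifting $t$, we may therefore assume that $T$ is normal with function field $L$. The $x_i$ and $y_i$ are roots of the characteristic polynomials of $X$ and $Y$, so they now lie in $\K[T]$. Put $\mm_i=(x-x_i,y-y_i)\subset\K[T][x,y]$. Since $\mm_i^n$ kills the $i$-th joint generalized eigenspace in $L^n$, we have
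\begin{equation}\label{kill}
f(X,Y)=0\quad\text{for all } f\in(\mm_1\cdots\mm_r)^n .
\end{equation}
If $r=1$, this shows that $T$ itself has the required property.

Let $r>1$, and let $\varepsilon\in M_n(L)$ be the projector onto the first joint generalized eigenspace along the others. Let $D\subsetneq T$ be the closed set where two of the $(x_i,y_i)$ take the same value. For $u\notin D$, the $\mm_i$ generate pairwise comaximal ideals of $\mathcal O_{T,u}[x,y]$. The Chinese remainder theorem gives an element $f$ of this ring which is $1$ modulo $\mm_1^n$ and $0$ modulo the other $\mm_i^n$, and then $\varepsilon=f(X,Y)$. Thus $\varepsilon$ is a morphism $T\setminus D\to\pp$.

Suppose that no component of $D$ of codimension one passes through $t$. By normality, $\varepsilon$ extends to a neighbourhood of $t$, and $\varepsilon(t)$ is an idempotent of $\pp$ commuting with $X(t)$ and $Y(t)$. The rank is constant in a connected family of idempotents, so $\varepsilon(t)\neq0,1$. This contradicts the hypothesis on $t$.

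Hence $t$ lies on a component $D_1$ of $D$ of codimension one in $T$. Two of the $(x_i,y_i)$ agree identically on $D_1$. By \eqref{kill}, the restriction of $(X,Y)$ to $D_1$ has at most $r-1$ joint eigenvalues, and the induction hypothesis applies to it.
\end{proof}

The last lemma is a case of a principle familiar for varieties of modules: a direct sum is not generic if its summands have a nonsplit extension (compare \cite{CBS}).

\begin{lm}\label{dense}
Every nonempty open subset $U$ of $\MN(\pp)$ contains an indecomposable pair.
\end{lm}
\begin{proof}
Fix the first entry $X$ of some pair in $U$, and let $A$ be its centralizer in $\pp$, an associative algebra. Among the $Y$ with $(X,Y)\in U$, choose one for which $\dim[Y,A]$ is maximal. Suppose that an idempotent $\varepsilon\neq0,1$ of $A$ commutes with $Y$.

Let $k$ be the least positive element of $\Sigma$. The nonzero space $V_k\cap\Ker X$ is stable under $\varepsilon$. Replacing $\varepsilon$ by $1-\varepsilon$ if necessary, we find in it a vector $u\neq0$ with $\varepsilon u=u$. As $X$ is nilpotent on $V/\varepsilon V\neq0$, some linear form $\varphi\neq0$ vanishes on $XV+\varepsilon V$. Then $v\mapsto\varphi(v)u$ is a nonzero element of $B=\varepsilon A(1-\varepsilon)$. Since $\ad Y$ is nilpotent on $B$, we can choose $E\in B\setminus[Y,B]$. In fact $E\notin[Y,A]$, because $E=[Y,h]$ would give $E=[Y,\varepsilon h(1-\varepsilon)]$.

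The matrix $Y_t=Y+tE\in A$ is nilpotent, as it induces the same maps as $Y$ on $\varepsilon V$ and on $V/\varepsilon V$. So $(X,Y_t)\in U$ for almost all $t\in\K$. Let $[Y,h_1],\dots,[Y,h_l]$ be a basis of $[Y,A]$, with $h_i\in A$. The $l+1$ elements
\[
[Y_t,h_1],\ \dots,\ [Y_t,h_l],\ E
\]
are independent for $t=0$, hence for almost all $t$. They lie in $[Y_t,A]$ when $t\neq0$, since $[Y_t,\varepsilon]=-tE$. This contradicts the choice of $Y$.
\end{proof}

\begin{thm}\label{bound}
All components of $\MN(\pp)$ have dimension at least $\dim\pp-1$. All components of $\MH(\pp)$ have dimension at least $n-1$.
\end{thm}
\begin{proof}
Let $Z$ be a component of $\MN(\pp)$. By Lemma \ref{dense}, it contains an indecomposable pair $z$ lying on no other component. Apply Lemmas \ref{comm} and \ref{collision} to a component of $\MC(\pp)$ through $z$. We get an irreducible variety $W\ni z$ of dimension at least $\dim\pp+1$, on which each of $X$ and $Y$ has a single eigenvalue. The subset of $W$ defined by $\det X=\det Y=0$ lies in $\MN(\pp)$. It has a component through $z$ of dimension at least $\dim\pp-1$, which must be contained in $Z$. The second assertion follows by Proposition \ref{bundle}.
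\end{proof}

\section{Irreducibility of $\MN(\pp_{1,n})$ and the classification}\label{secirr}

We now compare Theorem \ref{bound} with an upper bound given by the Jordan form. Write $\pp^X$ for the centralizer of $X$ in $\pp$, and $(\pp^X)^{nil}$ for the set of its nilpotent elements. For a nilpotent $X\in\pp$, put
\[
\MN_X=P\cdot\bigl(\{X\}\times(\pp^X)^{nil}\bigr).
\]
This is the set of pairs in $\MN(\pp)$ whose first entry lies in the orbit $P\cdot X$.

\begin{lm}\label{upper}
Let $\pp=M_n$ or $\pp_{1,n}$. Every nilpotent $X\in\pp$ is $P$-conjugate to a Jordan matrix, with blocks in some order, and
\[
\dim\MN_X\leqslant\dim\pp-\dim\Ker X.
\]
\end{lm}
\begin{proof}
Recall how a Jordan basis is built. One takes a basis of $\Ker X$ containing a basis of each $\Ker X\cap\Img X^j$, and extends each of its vectors $u$ to a chain $u=X^jw,\dots,Xw,w$ with $j$ maximal. If $\pp=\pp_{1,n}$, then $Xe_1=0$ and we may take $e_1$ as the first vector $u$. The change of basis then lies in $P$.

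So let $X$ be a Jordan matrix, with $d=\dim\Ker X$ blocks. The projectors onto these blocks are diagonal, hence belong to $\pp^X$. They span a $d$-dimensional space which meets the closed cone $(\pp^X)^{nil}$ only at $0$. Therefore $\dim(\pp^X)^{nil}\leqslant\dim\pp^X-d$. The stabilizer of $X$ in $P$ is open in $\pp^X$, so $\dim P\cdot X=\dim\pp-\dim\pp^X$. The sum of these two dimensions is $\dim\MN_X$.
\end{proof}

\begin{prop}\label{irr}
For $\pp=M_n$ or $\pp_{1,n}$, the variety $\MN(\pp)$ is irreducible of dimension $\dim\pp-1$.
\end{prop}
\begin{proof}
By Lemma \ref{upper}, $\MN(\pp)$ is the union of the finitely many sets $\MN_X$ with $X$ a nilpotent Jordan matrix. Those with $X\neq J$ have dimension at most $\dim\pp-2$. By Theorem \ref{bound}, every component of $\MN(\pp)$ therefore lies in the closure of $\MN_J$. This set has dimension at most $\dim\pp-1$, and it is irreducible because $(\pp^J)^{nil}=J\,\K[J]$ is a vector space.
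\end{proof}

\begin{thm}\label{main}
Both $\hilb{k,n}$ and $\MN(\pp_{k,n})$ are irreducible for $k\in\{0,1,n-1,n\}$, and both are reducible for all other $k$.
\end{thm}
\begin{proof}
We have $\pp_{0,n}=M_n$, and transposition across the antidiagonal identifies $\MN(\pp_{k,n})$ with $\MN(\pp_{n-k,n})$. So Propositions \ref{irr} and \ref{red} settle the case of $\MN(\pp_{k,n})$. Since cyclic pairs exist, Proposition \ref{bundle} carries both conclusions over to $\hilb{k,n}=\MH(\pp_{n-k,n})$.
\end{proof}

\begin{coro}\label{mainq}
Both $\fhilb{n-k,n}$ and $\MN(\qq_{k,n})$ are irreducible when $k\leqslant 1$ or $n\leqslant 3$, and both are reducible otherwise.
\end{coro}
\begin{proof}
For $k\leqslant1$ we have $\qq_{k,n}=\pp_{k,n}$. Let $k\geqslant2$. If $n\geqslant4$, then $2\in\Sigma$ and Proposition \ref{red} applies. If $n=2$, then $\MN(\qq_{k,n})$ is an affine plane. If $n=3$, it is the irreducible quadric $X_{12}Y_{23}=Y_{12}X_{23}$ in $\mathbb A^6$. Proposition \ref{bundle} again gives the result for the Hilbert schemes.
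\end{proof}

\section{The components of $\hilb{2,n}$ and related varieties}

The same two bounds determine the components in the first reducible case.

\begin{thm}\label{two}
For $n\geqslant2$, each of $\MN(\qq_{2,n})$, $\MN(\pp_{2,n})$, $\fhilb{n-2,n}$, $\hilb{n-2,n}$ and $\hilb{2,n}$ has $\lfloor n/2\rfloor$ components, and all of these attain the bound of Theorem \ref{bound}.
\end{thm}
\begin{proof}
\emph{The case of $\qq=\qq_{2,n}$.} Let $\pp'=\pp_{1,n-1}$ and its group $P'$ act on $V'=V/V_1$. Then $\dim\qq=\dim\pp'+n$. A point of $\MN(\qq)$ consists of a pair $(X',Y')\in\MN(\pp')$ and of two first rows $\alpha,\beta\in (V')^*$ with $\alpha Y'=\beta X'$. The image of $(\alpha,\beta)\mapsto\alpha Y'-\beta X'$ is the annihilator of $\Ker X'\cap\Ker Y'$. If $s$ is the dimension of this intersection, the solutions $(\alpha,\beta)$ thus form a space of dimension $n-1+s$.

Cut $\MN(\qq)$ into finitely many pieces according to $s$ and to the orbit of $X'$, and put $d=\dim\Ker X'\geqslant s$. By Lemma \ref{upper}, a piece has dimension at most $\dim\qq-1-(d-s)$. By Theorem \ref{bound}, all components have dimension $\dim\qq-1$, and only the pieces with $s=d$ contribute.

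Take $X'$ in Jordan form, so that its first block contains the class of $e_2$. Let $\rho:(\pp')^{X'}\to\End(\Ker X')$ be the restriction map. The elements of $\Ker\rho$ send $\Ker (X')^j$ into $\Ker (X')^{j-1}$, so they are nilpotent. The piece with $s=d$ is therefore a vector bundle of rank $n-1+d$ over $P'\cdot(\{X'\}\times\Ker\rho)$. It is irreducible of dimension $\dim\qq-1+d-\rk\rho$.

The projectors onto the blocks show that $\Img\rho$ contains the diagonal matrices and is spanned by elementary matrices. There is a $\K[X']$-linear map from one block to another which is nonzero on $\Ker X'$ exactly when the target is at least as long as the source. Extended by zero, such a map lies in $\pp'$ exactly when its source is not the first block. So $\rk\rho=d$ if and only if each block after the first is strictly longer than all other blocks. This means that either $d=1$, or $d=2$ and the successive lengths $a,b$ satisfy $a<b$. As $a+b=n-1$, the components are one variety $Z_0$ with $d=1$, and one variety $Z_a$ for each $a$ with $1\leqslant a\leqslant\lfloor n/2\rfloor-1$.

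\emph{A point on each component.} Every $Z_a$ contains a cyclic pair with
\begin{equation}\label{good}
Xe_2\neq0\qquad\text{and}\qquad\Ker X\cap\Ker Y=V_1 .
\end{equation}
For $a=0$, take $(J,0)$. For $a\geqslant1$, take the multiplications by $x+y$ and $y$ on $\K[x,y]/(xy,x^{a+1}-y^b)$, in a basis with $e_1=x^{a+1}$ and $e_2=x^a$. This pair lies in $Z_a$: the blocks of $X'$ are generated by $x$ and $1$ and have lengths $a$ and $b$, and $Y'$ kills $\Ker X'=\langle x^a,y^{b-1}\rangle$.

\emph{The case of $\pp=\pp_{2,n}$.} Every pair in $\MN(\pp)$ kills a nonzero vector of $V_2$, so $\MN(\pp)=\bigcup_aP\cdot Z_a$. Each $Z_a$ is stable under the connected group $Q$ of units of $\qq$, and $P/Q\cong\mathbb P^1$. Hence $P\cdot Z_a$ is closed and irreducible, of dimension at most $\dim Z_a+1=\dim\pp-1$. Suppose that a pair $(X,Y)\in Z_a$ with $Xe_2\neq0$ lies in $g\cdot Z_c$ for some $g\in P$. Then $gV_1\subset V_2\cap\Ker X=V_1$, so $g\in Q$ and $(X,Y)\in Z_c$. Such pairs are dense in $Z_a$ by \eqref{good}, so $P\cdot Z_a\subset P\cdot Z_c$ forces $a=c$. The $P\cdot Z_a$ are thus the components of $\MN(\pp)$, and Theorem \ref{bound} shows that they have dimension $\dim\pp-1$.

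\emph{The Hilbert schemes.} All these components contain cyclic pairs. By Nakayama's lemma, the second condition in \eqref{good} makes the transposed pair cyclic, so every component of $\MN(\pp_{n-2,n})$ contains a cyclic pair too. We conclude by applying Proposition \ref{bundle} to $\qq_{2,n}$, $\pp_{2,n}$ and $\pp_{n-2,n}$.
\end{proof}

\end{document}
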